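# Multiple Description Coding Against One Erasure: The High-Resolution Rate Region

Claude

*Autonomous unpublished manuscript*

**Abstract.** In this paper, we study quadratic multiple description coding with $K$ descriptions, any one of which may be lost. For every source with finite variance and finite differential entropy, we determine the entire rate region to within a gap that vanishes as the side distortions approach $0$. The rates and the distortions may be unequal, and the convergence is uniform in all distortion ratios. For the Gaussian source, we also prove that our outer bound is exact at small, comparable distortions for a range of weighted sum-rates that includes the ordinary sum-rate. For $K\ge 3$, earlier work on this problem gave the sum-rate under equal side distortions and constant-gap approximations of the region.

## I. Introduction

Multiple description coding (MDC) is the basic model of lossy compression over unreliable links or storage nodes. A source is encoded into several descriptions, and the quality of the reconstruction depends on which of them arrive. For two descriptions, inner bounds were given by El Gamal and Cover [1] and by Zhang and Berger [2]. Ozarow [3] solved the quadratic Gaussian case, and Zamir [4] obtained the high-resolution region for general sources with a density. With three or more descriptions, even the Gaussian problem has been solved only for special families of decoders.

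When only the individual descriptions and the full set are constrained, the sum-rate was found by Wang and Viswanath [5] and the rate region by Chen [6]. Xu, Chen and Wang [7] found the sum-rate when any two of the received sets are nested or disjoint.

These models leave out the most common failure, namely the loss of one description out of $K$. For $K\ge3$ the received sets then overlap, and binning [8], [9] comes into play. For the Gaussian source with equal side distortions, the minimum sum-rate follows from the two-level theorem of Wang and Viswanath [10] (see also [11]). The rate region was approximated within a constant gap by Tian, Mohajer and Diggavi, for equal side distortions in [12] and for $K=3$ with arbitrary distortions in [13]. To the best of our knowledge, the region has not been determined for any $K\geq 3$, even at high resolution.

We settle the high-resolution problem for all $K$, all distortion ratios, and all sources with finite variance and finite differential entropy. For the Gaussian source we also obtain exact results at nonzero distortions.

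Our converse uses Ozarow's noisy copy of the source [3] at several noise levels, as in [6], [12]. The splitting of a weighted sum-rate along nested sets follows Chen [6], and the levels are linked by Costa's entropy power inequality [14]. The code combines a common layer [2], [9], successive quantization [15] and binning [8]; general inner bounds built from such layers appear in [16]. The contributions of this paper are the outer bound for overlapping received sets, the test channel that matches it, and an analysis that is uniform in the distortion ratios.

Section II formulates the problem, and Section III recalls a separation-based scheme for comparison. Section IV introduces notation, Section V states the main results, and Section VI describes the code. Section VII concludes the paper. The proofs are in the appendices.

## II. Problem Formulation

Let $X^n$ consist of i.i.d. copies of a real random variable $X$ with finite variance and finite differential entropy $h(X)$. Logarithms are natural. We write $[m]=\{1,\dots,m\}$, and $R(S)=\sum_{i\in S}R_i$ for any vector $R$.

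The encoder maps $X^n$ to descriptions $M_1,\dots,M_K$, where $K\ge2$. Side decoder $j\in[K]$ receives every description **except** $M_j$. The central decoder, indexed by $0$, receives all of them. Decoder $j$ outputs $\hat X_j^n$.

Let $\mathbf D=(D_0,\dots,D_K)$. Without loss of generality, $0<D_0\le\min_{j\in[K]}D_j$. A vector $R\in\mathbb R_+^K$ is *achievable* if, for every $\epsilon>0$ and all large $n$, there is a code in which $M_i$ takes at most $e^{n(R_i+\epsilon)}$ values and
$$\tfrac1n\,\mathbb E\|X^n-\hat X^n_j\|^2\le D_j+\epsilon,\qquad 0\le j\le K.$$
The set $\mathcal R(\mathbf D)$ of achievable vectors is closed, convex and upward closed. It is therefore determined by the minimum weighted sum-rates
$$W(\mu)\triangleq\inf_{R\in\mathcal R(\mathbf D)}\sum_{i=1}^K\mu_iR_i,\qquad \mu\in(0,\infty)^K.$$

Further, let $G$ be a standard Gaussian variable independent of $X$, and define
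$$d\triangleq\max_jD_j,\qquad q_j\triangleq\frac1{D_j},\qquad P\triangleq\frac{e^{2h(X)}}{2\pi e},$$
$$r(D)\triangleq\frac12\log\frac PD,\qquad \theta(w)\triangleq h(X+\sqrt w\,G)-h(X).$$
The function $\theta$ is nonnegative and nondecreasing, and $\theta(w)\to0$ as $w\to0$ [17].

## III. A Separation-based Scheme

A natural benchmark is successive refinement followed by erasure coding, as analyzed in [12], [13]. Consider a Gaussian source with $K=3$ and $D_1=D_2=D_3=D$, and let
$$\mu_1\ge\mu_2\ge\mu_3,\qquad \mu_1<\mu_2+\mu_3.\tag{1}$$
A base layer of rate $r(D)$ is protected by a $(3,2)$ parity-check code. A refinement of rate $r(D_0)-r(D)$ is placed in description $3$. The resulting weighted sum-rate is
$$W_{\rm sep}(\mu)=\mu_3\,r(D_0)+\tfrac12(\mu_1+\mu_2-\mu_3)\,r(D).\tag{2}$$
Corollary 2 gives the exact loss of this scheme as $D\to0$ and $D_0/D\to0$. For the sum-rate, the loss is $\frac14\log_2\frac{27}4\approx0.69$ bits.

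## IV. Weight-related Definitions and Notations

Fix $\mu$, and let $A$ be the unique positive solution of $\sum_i(A-\mu_i)^+=A$. Call description $i$ *active* if $\mu_i<A$. There are $k\ge2$ active descriptions. Relabel the descriptions, together with their side distortions, so that the active ones are $1,\dots,k$ and $\mu_1\ge\dots\ge\mu_k$. Define
$$\alpha_0\triangleq0,\qquad \alpha_j\triangleq A-\mu_j,\qquad \Delta_j\triangleq\alpha_j-\alpha_{j-1}\ge0,\qquad j\in[k].$$
Then $\sum_j\alpha_j=A=\mu([k])/(k-1)\le\mu([K])$. Comparing coefficients gives
$$\sum_{i=1}^K\mu_iR_i\ \ge\ \sum_{j=1}^k\alpha_j\,R([K]\setminus\{j\}),\tag{3}$$
with equality when the inactive descriptions have rate $0$. This is a resolution of $\mu$ in the sense of Yeung and Zhang [18].

For $u\ge0$ and $p=(p_1,\dots,p_{k-1})$, put $z_1\triangleq p_1+u$ and $z_j\triangleq p_j-p_{j-1}$ for $j\ge2$. Let
$$F_u(p)\triangleq\sum_{j=1}^{k-1}\alpha_j\log\frac{p_j+q_0}{p_j+q_j}+\sum_{j=1}^{k-1}\Delta_j\log\frac{\alpha_{k-1}\,z_j}{\Delta_j\,(p_{k-1}+q_k)}.\tag{4}$$
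Here and below, terms with a zero coefficient are omitted. Finally, define
$$\Psi_u\triangleq\sup_{0\le p_1\le\dots\le p_{k-1}}F_u(p),\qquad B_u(\mu)\triangleq\sum_{j=1}^k\alpha_j\,r(D_j)+\frac12\Psi_u.$$
The first term of $B_u$ is the cut-set bound. The second is the excess rate forced by the central decoder.

## V. Main Results

In this section we state the performance results. The code that attains them is described in the next section. Let
$$\mathcal R^*(\mathbf D)\triangleq\Big\{R\in\mathbb R_+^K:\ \sum_i\mu_iR_i\ge B_0(\mu)\text{ for all }\mu\in(0,\infty)^K\Big\}.$$

**Theorem 1.** *For all $\mathbf D$ and $\mu$,*
$$W(\mu)\ge B_{1/P}(\mu)\ge B_0(\mu).\tag{5}$$
*If $d\le2^{-K^2}P$, then also*
$$W(\mu)\le B_0(\mu)+\varepsilon(d)\,\mu([K]),\qquad \varepsilon(d)\triangleq\theta\big(\sqrt{Pd}\big)+(d/P)^{1/K^2},\tag{6}$$
*and consequently*
$$\mathcal R^*(\mathbf D)+\varepsilon(d)(1,\dots,1)\ \subseteq\ \mathcal R(\mathbf D)\ \subseteq\ \mathcal R^*(\mathbf D).$$

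The gap $\varepsilon(d)$ tends to $0$ with $d$, and it depends on $\mathbf D$ only through $d$.

For equal weights we have $k=K$, $\alpha_j=1/(K-1)$, and $\Delta_j=0$ for $j\ge2$. Then $F_u$ is nonincreasing in $p_2,\dots,p_{K-1}$, so all the $p_j$ may be taken equal. This yields the following.

**Corollary 1.** *As $d\to0$, the minimum sum-rate is*
$$\frac1{K-1}\left[\sum_{j=1}^Kr(D_j)+\frac12\sup_{p\ge0}\log\frac{p\,(p+q_0)^{K-1}}{\prod_{j=1}^K(p+q_j)}\right]+o(1).\tag{7}$$

In the setting of Section III, the optimization has a closed-form solution.

**Corollary 2.** *Let $K=3$ and $D_1=D_2=D_3=D$. Let $\mu$ satisfy (1), and put $\lambda=\frac{\mu_2+\mu_3-\mu_1}{\mu_1+\mu_3-\mu_2}$. As $D\to0$ and $D_0/D\to0$,*
$$W(\mu)=W_{\rm sep}(\mu)-\frac{\mu_1+\mu_3-\mu_2}2\,\log\frac{2(1+2\lambda)^{\lambda+1/2}}{(1+\lambda)^{\lambda+1}}+o(1),$$
*where $W_{\rm sep}$ is the expression in (2).*

*Remark 1.* The last logarithm is strictly convex in $\lambda$. Part of the boundary therefore stays curved at high resolution. No polyhedral bound with a bounded number of faces can be asymptotically tight.

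For the Gaussian source, the first inequality in (5) can hold with equality at nonzero distortions.

**Theorem 2.** *Let $X\sim\mathcal N(0,1)$. For every $K$ and $\eta\in(0,1)$ there is $d_*>0$ such that $W(\mu)=B_1(\mu)$ whenever*
$$d\le d_*,\qquad D_j-D_0\ge\eta d\ \text{ for all } j\in[K],\qquad \alpha_1\ge\eta\,\alpha_{k-1}.$$

Equal weights always satisfy the last condition. Under the first two conditions, the exact minimum sum-rate is thus given by (7), with the leading factor $p$ replaced by $p+1$ and the $o(1)$ term removed.

## VI. Detailed Operation of the Proposed Scheme

### A. Preliminaries

Only the active descriptions are used. We write $\bar\jmath\triangleq[k]\setminus\{j\}$, and likewise $\bar\imath$.

The test channel is specified by a *ladder*, which consists of numbers $w_0>w_1>\dots>w_k>0$ and $t_1,\dots,t_{k-1}>0$. With
$$v_j\triangleq w_j-w_k,\qquad x_j\triangleq\frac{v_j}{v_{j-1}},\qquad y_j\triangleq\frac{t_j}{v_{j-1}},$$
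a ladder is required to satisfy
$$x_j+y_j\le1,\quad w_k+t_j\le D_j\quad(1\le j<k),\qquad w_{k-1}\le D_k,\qquad w_k\le D_0.$$
Define $\psi_j\triangleq\sqrt{x_j(1-y_j)}+\sqrt{y_j(1-x_j)}$ for $j<k$, and $\psi_k\triangleq1$. Further, let
$$\Gamma\triangleq-\sum_{j=1}^k\log\psi_j,\qquad e_j\triangleq\frac12\log\frac{w_{j-1}\psi_j^2}{w_j},\qquad c_j\triangleq\frac12\log\frac{w_j}{w_kw_{j-1}\psi_j^2}.$$
We call $\sum_{j=1}^k\alpha_jc_j$ the *cost* of the ladder.

For $j<k$, write $x_j=\sin^2\phi_j$ and $y_j=\sin^2\phi_j'$ with acute angles. Then $\phi_j+\phi_j'\le\pi/2$ and $\psi_j=\sin(\phi_j+\phi_j')$. Hence
$$\max(x_j,y_j)\le\psi_j^2\le1.\tag{8}$$

**Lemma 1.** *For every ladder there is a centered nonsingular Gaussian vector $(E,U_1,\dots,U_k)$ with $\operatorname{Var}E=w_0$ such that, for $j\in[k]$,*
$$\operatorname{Var}(E|U_{[j]})=w_j,\qquad \operatorname{Var}(E|U_{\bar\jmath})\le D_j,\qquad I(U_j;U_{[k]\setminus[j]}|U_{[j-1]})=-\log\psi_j.$$
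*Moreover,*
$$\beta\triangleq\min_iI(U_i;U_{\bar\imath})\ \ge\ -\log\psi_1+\frac12\sum_{j<k}\log\big((1-x_j)(1-y_j)\big).\tag{9}$$

Codewords are chosen by rejection sampling. Let $(Y,Z)$ be a pair with $I(Y;Z)<\infty$, fix $\epsilon>0$, and put $\tau=e^{n(I(Y;Z)+\epsilon)}$. A codebook is a sequence of independent words with law $P_Z^n$. Given an input $y^n$, let $\ell$ be the density of $P^n_{Z|Y}(\cdot|y^n)$ with respect to $P_Z^n$. The *selection rule for $(Y,Z)$* accepts each word independently with probability $\frac12\min(1,\ell/\tau)$ and returns the first accepted word.

**Lemma 2.** *Let the input have law $P_Y^n$, and let $n\to\infty$.*

1. *The expected total variation distance between the conditional law of the returned word and $P^n_{Z|Y}(\cdot|Y^n)$ tends to $0$.*
2. *The index of the returned word is at most $\tau e^{n\epsilon}$ with probability tending to $1$.*

*For any input, given the returned word and its index, the other words are independent, with densities at most $2$ relative to $P_Z^n$.*

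### B. Code Operation

Fix a ladder and a variable $V$ such that $E=X-V\sim\mathcal N(0,w_0)$ and $R_0\triangleq I(X;V)<\infty$. Generate $U_{[k]}$ from $E$ as in Lemma 1, conditionally independently of $(X,V)$. Put
$$\rho_i\triangleq I(U_i;E,U_{[i-1]}),\qquad R_i\triangleq e_i+\frac{R_0+\Gamma}{k-1},\qquad i\in[k],\tag{10}$$
and $R_i\triangleq0$ for $i>k$. Since $\sum_ie_i=\frac12\log(w_0/w_k)-\Gamma$, we have
$$R(\bar\jmath)=R_0+\frac12\log\frac{w_0}{w_k}-e_j=R_0+\frac12\log w_0+c_j.\tag{11}$$

Draw independent words $V^n(m)\sim P_V^n$ and $U_i^n(m,l)\sim P^n_{U_i}$ for all $m,l\ge1$. For each $i$, give every pair $(m,l)$ an independent uniform label $b_i(m,l)$ out of $\lceil e^{n(R_i+\epsilon')}\rceil$ values, where $\epsilon'=(2k+3)\epsilon$. The indices are *in range* if $m\le e^{n(R_0+2\epsilon)}$ and, for description $i$, $l\le e^{n(\rho_i+2\epsilon)}$.

For $S\subseteq[k]$, let $C(S)\triangleq\sum_{i\in S}h(U_i)-h(U_S)$. Let $\iota_S$ be the logarithm of the density of $P^n_{U_S}$ with respect to $\prod_{i\in S}P^n_{U_i}$.

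**Encoder.** The encoder applies the selection rule for $(X,V)$, obtains an index $m^*$, and sets $E^n=X^n-V^n(m^*)$. For $i=1,\dots,k$ in turn, it applies the rule for $((E,U_{[i-1]}),U_i)$ to the codebook $U_i^n(m^*,\cdot)$ and obtains $l_i^*$. Description $i$ is $b_i(m^*,l_i^*)$.

**Decoder.** Side decoder $j\in[k]$ looks for a unique in-range tuple $(m,(l_i)_{i\in\bar\jmath})$ that has the received labels and whose words satisfy
$$\iota_{\bar\jmath}\ge n(C(\bar\jmath)-\epsilon).\tag{12}$$
It outputs $V+\mathbb E[E|U_{\bar\jmath}]$, computed letter by letter. Each remaining decoder has all the active descriptions. It runs side decoders $1$ and $2$ and outputs $V+\mathbb E[E|U_{[k]}]$.

Through the test (12), the correlation among the $U_i$ acts as a parity check on the common index $m$.

**Proposition 1.** *If the rates in (10) are nonnegative and*
$$(k-2)\Gamma\le R_0+(k-1)\beta,\tag{13}$$
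*then $(R_1,\dots,R_K)\in\mathcal R(\mathbf D)$.*

## VII. Conclusion

We have determined the high-resolution rate region of MDC against one erasure, for any number of descriptions and arbitrary distortion ratios. For the Gaussian source, the outer bound is exact in the range given by Theorem 2. We have not determined the exact region at every distortion level. Constraints on decoders that miss two or more descriptions are also not covered.

## Appendix A: Proof of Proposition 1

Let $\Lambda(S)\triangleq\rho(S)-C(S)$. By the chain rule and Lemma 1,
$$\rho_i-I(U_i;U_{\bar\imath})=I(U_i;E|U_{[i-1]})-I(U_i;U_{[k]\setminus[i]}|U_{[i-1]})=e_i.$$
For $i\notin S$ we have $\Lambda(S\cup\{i\})-\Lambda(S)=\rho_i-I(U_i;U_S)$. This increment is always at least $e_i$. It equals $e_i$ for $S=\bar\imath$, and it is at least $e_i+\beta$ for $S=\emptyset$.

Also, $\Lambda([k])=I(E;U_{[k]})=\frac12\log(w_0/w_k)$. Thus (11) gives
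$$R(\bar\jmath)=R_0+\Lambda(\bar\jmath).\tag{14}$$
For $1\le|T|\le k-2$, condition (13) gives
$$R(T)\le e(T)+\tfrac{k-2}{k-1}(R_0+\Gamma)\le e(T)+R_0+\beta\le R_0+\Lambda(T).$$
The bound $R(T)\le R_0+\Lambda(T)$ also holds for $T=\emptyset$. Subtracting it from (14), we obtain
$$R(\bar\jmath\setminus T)\ge\Lambda(\bar\jmath)-\Lambda(T),\qquad T\subsetneq\bar\jmath.\tag{15}$$

Apply Lemma 2 to the $k+1$ selections in turn. The joint law of $X^n$ and the selected words is then within $o(1)$ of $P^n_{XVU_{[k]}}$ in total variation. Hence, with probability tending to $1$:

- the selected indices are in range;
- the selected words satisfy $|\iota_T/n-C(T)|\le\epsilon$ for all $T$;
- the reconstructions formed from these words have per-letter squared errors at most $D_j+\epsilon$.

Condition on a source block, selected indices and selected words with these properties. The unselected $U$-words are independent, with densities at most $2$ relative to their original laws. The labels remain independent and uniform. There are two kinds of false tuples at decoder $j$.

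*Case 1: $m\ne m^*$.* There are at most $e^{n(R_0+\rho(\bar\jmath)+2k\epsilon)}$ such tuples. Each has $\mathbb E e^{\iota_{\bar\jmath}}\le2^k$, so it passes (12) with probability at most $2^ke^{-n(C(\bar\jmath)-\epsilon)}$. Independently, its labels match with probability at most $e^{-n(R(\bar\jmath)+\epsilon')}$. By (14), the union bound is at most $2^ke^{-n\epsilon}$.

*Case 2: $m=m^*$, and $l_i=l_i^*$ exactly for $i\in T$, where $T\subsetneq\bar\jmath$.* There are at most $e^{n(\rho(\bar\jmath\setminus T)+2k\epsilon)}$ such tuples. Integrating over the unselected words gives $\mathbb Ee^{\iota_{\bar\jmath}}\le2^ke^{\iota_T}$. So (12) holds with probability at most $2^ke^{-n(C(\bar\jmath)-C(T)-2\epsilon)}$. The labels match with probability at most $e^{-n(R(\bar\jmath\setminus T)+\epsilon')}$. By (15), the union bound is again at most $2^ke^{-n\epsilon}$.

We can therefore fix the codebooks, the labels and the acceptance variables so that the probability of any per-letter error exceeding $D_j+\epsilon$ tends to $0$.

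Finally, project each reconstruction onto the ball of radius $\sqrt{n(\mathbb EX^2+1)}$. This does not increase the error when $X^n$ lies in the ball, an event whose probability tends to $1$. The per-letter error is now always at most $2\|X^n\|^2/n+2(\mathbb EX^2+1)$, which is uniformly integrable. The expected distortions are thus at most $D_j+\epsilon+o(1)$. Since $\epsilon$ is arbitrary, the claim follows. ∎

## Appendix B: Proofs of the Results in Section V

We need three auxiliary results, which are proved in Appendix C.

Consider any code. Let $Y_p\triangleq\sqrt p\,X^n+G^n$, where $G^n$ is an independent standard Gaussian vector. For $S\subseteq[K]$ and $p\ge0$, define
$$Q_S(p)\triangleq\exp\Big(\tfrac2n\big[h(Y_p|M_S)-h(X^n|M_S)\big]\Big).$$

**Lemma 3.**

1. *$Q_S(p)\,Q_T(p)\ge Q_{S\cap T}(p)\,Q_{S\cup T}(p)$.*
2. *$Q_S(p)-p$ is nondecreasing in $p$ and is at least $1/P$.*
3. *If $X^n$ can be reconstructed from $M_S$ with distortion at most $D$, then $Q_S(p)\ge p+1/D$ and*
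$$\tfrac1nH(M_S)\ge r(D)+\tfrac12\log\frac{Q_S(p)}{p+1/D}.$$

**Lemma 4.** *Let $0\le u<\alpha_1/(2kd\,\alpha_{k-1})$ and $\epsilon>0$. There is a ladder of cost at most*
$$\tfrac12\sum_{j=1}^k\alpha_j\log q_j+\tfrac12\Psi_u+\epsilon.$$
*If $u>0$, it can be chosen so that $w_0=1/u$, $w_{k-1}=D_k$, $w_k+t_j=D_j$ for $j<k$, and*
$$(D_1-D_0)\,w_1\le\big(D_1+2kd\,\alpha_{k-1}/\alpha_1\big)^2.\tag{16}$$

**Lemma 5.** *Let $L\ge2$. Any ladder can be replaced by one with $w_0\le L^{k-1}d$ and $\Gamma\le\frac{k-1}2\log L$, at an additional cost of at most $A/L$.*

*Proof of Theorem 1.* We first prove (5). The second inequality holds because $F_u$ is increasing in $u$. For the first, let $u=1/P$ and fix $0\le p_1\le\dots\le p_{k-1}$. For fixed $p$, the bound below is continuous in the rates and distortions, so we suppress the $\epsilon$ in the definition of achievability.

Let $S_j=[j]\cup\{k+1,\dots,K\}$ and $T_j=[K]\setminus\{j\}$. Then
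$$S_j\cap T_j=S_{j-1},\qquad S_j\cup T_j=[K],\qquad S_{k-1}=T_k.$$
Put $a_0=0$ and $a_j=Q_{S_j}(p_j)$ for $1\le j<k$. Lemma 3 gives $Q_{S_{j-1}}(p_j)\ge a_{j-1}+z_j$ and $Q_{[K]}(p_j)\ge p_j+q_0$. Its first and third parts then yield
$$R(T_j)\ge r(D_j)+\frac12\log\frac{(a_{j-1}+z_j)(p_j+q_0)}{a_j\,(p_j+q_j)},\qquad j<k,\tag{17}$$
$$R(T_k)\ge r(D_k)+\frac12\log\frac{a_{k-1}}{p_{k-1}+q_k}.\tag{18}$$
By the concavity of the logarithm,
$$\alpha_j\log\frac{a_{j-1}+z_j}{\alpha_j}\ge\alpha_{j-1}\log\frac{a_{j-1}}{\alpha_{j-1}}+\Delta_j\log\frac{z_j}{\Delta_j}.$$
Subtract $\alpha_j\log(a_j/\alpha_j)$ from both sides and sum over $j<k$. The right-hand side telescopes, and we get
$$\sum_{j<k}\alpha_j\log\frac{a_{j-1}+z_j}{a_j}\ge\sum_{j<k}\Delta_j\log\frac{z_j}{\Delta_j}-\alpha_{k-1}\log\frac{a_{k-1}}{\alpha_{k-1}}.\tag{19}$$

Insert (17) and (18) in (3). The logarithm in (18) is nonnegative by Lemma 3, so its weight $\alpha_k$ may be lowered to $\alpha_{k-1}$. After applying (19), the terms in $a_{k-1}$ cancel. Since $\sum_{j<k}\Delta_j=\alpha_{k-1}$, what remains is
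$$\sum_i\mu_iR_i\ge\sum_{j=1}^k\alpha_jr(D_j)+\tfrac12F_u(p).$$
Taking the supremum over $p$ proves (5).

We now prove (6). Let $L=(P/d)^{1/K^2}\ge2$. Take the ladder of Lemma 4 with $u=0$, and modify it by Lemma 5. Then $w_0\le L^{k-1}d\le\sqrt{Pd}$. Choose $V=X+\sqrt{w_0}\,G$, so that
$$R_0=r(w_0)+\theta(w_0)\ge\tfrac12(K^2-k+1)\log L\ge(k-2)\Gamma.$$
This implies (13). It also implies $R_i\ge0$, because $e_i\ge\log\psi_i\ge-\Gamma$. Proposition 1, together with (3) and (11), gives
$$W(\mu)\le\sum_{j=1}^k\alpha_j\Big(\tfrac12\log P+\theta(w_0)+c_j\Big)\le B_0(\mu)+A\Big(\theta(\sqrt{Pd})+\frac1L\Big)+\epsilon.$$
Letting $\epsilon\to0$ and using $A\le\mu([K])$ proves (6). The inclusions follow because $W$ determines $\mathcal R(\mathbf D)$. ∎

*Proof of Theorem 2.* Here $P=1$, so $W\ge B_1$ by (5). For $d<\eta/(2K)$, Lemma 4 applies with $u=1$ and gives a ladder with $w_0=1$. We take $V=0$, so that $R_0=0$.

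In what follows, the implied constants depend only on $K$ and $\eta$. By (16) and the hypotheses,
$$\eta d\le v_{k-1}\le\dots\le v_1\le w_1=O(d),\qquad \eta d\le t_j\le d.$$
Thus $x_1,y_1=O(d)$, and $-\log\psi_1\to\infty$ uniformly as $d\to0$.

For $2\le j<k$, both $x_j$ and $y_j$ are bounded away from $0$. So are $1-x_j\ge y_j$ and $1-y_j\ge x_j$. Relations (8) and (9) now give
$$\Gamma=-\log\psi_1+O(1),\qquad\beta\ge-\log\psi_1-O(1).$$
Moreover, $e_1\ge\frac12\log(v_1/w_1)$ by (8), and $e_j\ge\log\psi_j$ for $j\ge2$. So all the $e_j$ are bounded below.

For small $d$, condition (13) therefore holds and the rates in (10) are positive. Proposition 1 gives $W(\mu)\le\sum_j\alpha_jc_j\le B_1(\mu)+\epsilon$. The threshold on $d$ does not depend on $\epsilon$, so we may let $\epsilon\to0$. ∎

*Proof of Corollary 2.* Here $k=3$, $A=\mu([3])/2$, $\lambda=\alpha_1/\alpha_2$ and $\alpha_1+\alpha_2=\mu_3$. Put $\delta=D_0/D$ and measure $p$ in units of $1/D$. Then
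$$F_0(p)+\mu_3\log\delta=\alpha_2\,g(p)+\sum_{j=1}^2\alpha_j\log(1+\delta p_j),\tag{20}$$
where
$$g(p)=\lambda\log\frac{p_1}{\lambda(1+p_1)}+(1-\lambda)\log\frac{p_2-p_1}{1-\lambda}-2\log(1+p_2).$$
For $u=0$, the second sum in (4) is nonpositive by concavity. Hence the left-hand side of (20) is at most $\alpha_2\log(\delta+1/(1+p_2))$. As $\delta\to0$, its supremum may therefore be taken over a fixed bounded set, and it converges to $\alpha_2\max g$.

For $\lambda<1$, the function $g$ is concave in $(\log p_1,\log(p_2-p_1))$. It is stationary at
$$p_1=\frac\lambda{1+\lambda},\qquad p_2=1-\frac{2\lambda^2}{(1+\lambda)^2}.$$
For $\lambda=1$ we may take $p_2=p_1$, and the same formulas give the maximizer. Substitution gives
$$\max g=-2\log\frac{2(1+2\lambda)^{\lambda+1/2}}{(1+\lambda)^{\lambda+1}}.$$
The claim now follows from Theorem 1. ∎

## Appendix C: Proofs of Lemmas

*Proof of Lemma 1.* Let $G_0,\dots,G_k$ be independent standard Gaussian variables. Put $Z_{k-1}=N_k=G_k$. For $j=k-1,\dots,1$, define the unit-variance variables
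$$Z_{j-1}=\cos\phi_j\,G_j+\sin\phi_j\,Z_j,\qquad N_j=\psi_j\,G_j-\cos(\phi_j+\phi_j')\,Z_j.$$
Let $E=\sqrt{v_0}\,Z_0+\sqrt{w_k}\,G_0$.

Each $N_j$ lies in the span of $G_j,\dots,G_k$ and has coefficient $\psi_j>0$ on $G_j$. So the $N_j$ form a basis of the span of $G_{[k]}$. Let $U_1,\dots,U_k$ be the dual basis, defined by $\mathbb E[U_iN_j]=\mathbf 1\{i=j\}$.

By triangularity, $U_{[j]}$ and $G_{[j]}$ have the same span. This gives $\operatorname{Var}(E|U_{[j]})=v_j+w_k=w_j$.

Within the span of $G_{[k]}$, the variables $U_{\bar\jmath}$ span the orthogonal complement of $N_j$. Hence $\operatorname{Var}(E|U_{\bar\jmath})=w_k+(\mathbb E[EN_j])^2$. For $j<k$ we have $\mathbb E[EN_j]=\sqrt{v_{j-1}}\sin\phi_j'=\sqrt{t_j}$, so this variance is at most $D_j$. For $j=k$ it equals $w_{k-1}\le D_k$.

The same two facts give $\operatorname{Var}(U_j|U_{\bar\jmath})=1$ and $\operatorname{Var}(U_j|U_{[j-1]})=(\mathbb E[U_jG_j])^2=\psi_j^{-2}$. This proves the formula for the conditional mutual information. It also shows that $I(U_i;U_{\bar\imath})=\frac12\log\operatorname{Var}U_i$.

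Eliminating $G_j$ gives $Z_{j-1}=(\cos\phi_j\,N_j+\cos\phi_j'\,Z_j)/\psi_j$. With $\phi_k\triangleq0$, it follows that
$$\sqrt{\operatorname{Var}U_i}\ \ge\ \mathbb E[U_iZ_0]=\frac{\cos\phi_i}{\psi_i}\prod_{j<i}\frac{\cos\phi_j'}{\psi_j}\ \ge\ \frac1{\psi_1}\prod_{j<k}\cos\phi_j\cos\phi_j',$$
which proves (9). ∎

*Proof of Lemma 2.* For a given input, let $s=\int\min(\ell,\tau)\,dP_Z^n\in(0,1]$. The mean of $s$ is at least $P_{YZ}^n(\ell\le\tau)$, which tends to $1$ by the law of large numbers.

The returned word has density $\min(\ell,\tau)/s$, so its total variation distance from the target is at most $1-s$. Its index is geometric with mean $2\tau/s$. The index thus exceeds $\tau e^{n\epsilon}$ with probability at most $\min(1,2e^{-n\epsilon}/s)$.

Given the index, each earlier word is independently conditioned on rejection, an event of probability at least $1/2$. The later words are unaffected. ∎

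*Proof of Lemma 3.* Since $M_S$ is a function of $X^n$, we have $H(M_S)=h(X^n)-h(X^n|M_S)$. Hence
$$H(M_S|Y_p)=h(X^n)-h(Y_p)+\tfrac n2\log Q_S(p).$$
The first part is therefore the submodularity of conditional entropy.

For the second part, write $N(Z)=e^{2h(Z)/n}$. Costa's inequality [14] states that, if $Z'$ is a white Gaussian vector independent of $Z$, then
$$N(Z+\sqrt t\,Z')\ge(1-t)N(Z)+tN(Z+Z'),\qquad 0\le t\le1.$$
For $0<p<p'$, take $Z'=G^n/\sqrt p$ and $t=p/p'$, and multiply by $p'$. This gives
$$N(\sqrt{p'}Z+G^n)\ge N(\sqrt pZ+G^n)+(p'-p)N(Z).$$
For $p=0$, the same statement is Shannon's entropy power inequality.

Apply it to the law of $X^n$ given each value of $M_S$, take logarithms, and average. Since $(a,b)\mapsto\log(e^a+e^b)$ is convex, Jensen's inequality gives $Q_S(p')\ge Q_S(p)+p'-p$. Also,
$$Q_S(0)=2\pi e\,e^{-2h(X^n|M_S)/n}\ge1/P.$$

For the third part, the Gaussian maximum-entropy bound gives
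$$\tfrac2nh(X^n|M_S)\le\log(2\pi eD),\qquad \tfrac2nh(Y_p|M_S)\le\log\big(2\pi e(1+pD)\big).$$
The first inequality says that $Q_S(0)\ge1/D$, so $Q_S(p)\ge p+1/D$. The second, inserted in
$$\tfrac1nH(M_S)=h(X)-\tfrac1nh(Y_p|M_S)+\tfrac12\log Q_S(p),$$
gives the rate bound. ∎

*Proof of Lemma 4.* We construct the ladder from a maximizer of $F_u$, in four parts.

**Part 1 (existence of a maximizer).** Taking $p_j=s\alpha_j$ with $s\to\infty$ shows that $\Psi_u\ge0$. As a function of $\log q_0$, the quantity $\Psi_u$ is finite, nondecreasing, Lipschitz and unbounded above. We may thus increase $q_0$ so that $\Psi_u$ grows by exactly $\epsilon$. This only tightens the central constraint. From now on $q_0$ and $\Psi_u$ denote the new values, so that $\Psi_u>0$ and $q_0>q_j$ for all $j\ge1$.

We maximize $F_u$ over the larger domain $z\in[0,\infty)^{k-1}$. On this domain $p_j\ge-u$, and so $p_j+q_i\ge1/(2d)$ for all $i,j$.

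The first sum in (4) is bounded. Since $\sum_jz_j=p_{k-1}+u\le p_{k-1}+q_k$, each term of the second sum is bounded above, and that sum is nonpositive by concavity.

Suppose $p_{k-1}\to\infty$. If also $p_1\to\infty$, the first sum tends to $0$, so $\limsup F_u\le0$. If $p_1$ stays bounded, the $j=1$ term of the second sum tends to $-\infty$. Since $F_u$ is upper semicontinuous and its supremum is positive, a maximizer exists.

**Part 2 (optimality conditions).** At the maximizer, define
$$\kappa_j=\frac{\alpha_{k-1}}{p_{k-1}+q_k}+\sum_{i=j}^{k-1}\alpha_i\Big(\frac1{p_i+q_i}-\frac1{p_i+q_0}\Big),\qquad j\in[k].$$
Then $2kd\,\alpha_{k-1}\ge\kappa_1>\dots>\kappa_k>0$ and $\partial F_u/\partial z_j=\Delta_j/z_j-\kappa_j$. Therefore $\kappa_jz_j=\Delta_j$ for $j<k$. This includes the case $\Delta_j=0$, in which $z_j=0$. In particular,
$$z_1=\frac{\alpha_1}{\kappa_1}\ge\frac{\alpha_1}{2kd\,\alpha_{k-1}}>u.\tag{21}$$
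Thus $p_1>0$, and the maximum equals $\Psi_u$.

Put $u_0=u$, $u_k=q_0$, and $u_j=\alpha_j/\kappa_{j+1}-p_j$ for $1\le j<k$. From $\kappa_jz_j=\Delta_j$ we get
$$p_j+u_{j-1}=\frac{\alpha_j}{\kappa_j},\qquad p_j+u_j=\frac{\alpha_j}{\kappa_{j+1}}.$$
Hence $u_0<u_1<\dots<u_{k-1}=q_k<u_k$. The expression for $\kappa_j-\kappa_{j+1}$ becomes
$$\frac1{p_j+u_{j-1}}+\frac1{p_j+q_0}=\frac1{p_j+u_j}+\frac1{p_j+q_j}.\tag{22}$$
The second sum in (4) equals $\sum_{j<k}\Delta_j\log(\kappa_k/\kappa_j)=\sum_{j<k}\alpha_j\log(\kappa_{j+1}/\kappa_j)$. It follows that
$$\Psi_u=\sum_{j<k}\alpha_j\xi_j,\qquad\xi_j\triangleq\log\frac{(p_j+q_0)(p_j+u_{j-1})}{(p_j+q_j)(p_j+u_j)}.\tag{23}$$

**Part 3 (the ladder).** If $u=0$, add a small number $\nu\in(0,p_1)$ to all of $u_0,\dots,u_k$ and $q_0,\dots,q_k$, and subtract it from all the $p_j$. This preserves (22) and the $\xi_j$, and it tightens the distortion constraints. For small $\nu$, it raises $\sum_j\alpha_j\log q_j$ by at most $\epsilon$. We may thus assume that $u_0>0$.

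Set $w_j=1/u_j$ and $t_j=1/q_j-w_k>0$. Fix $j<k$, drop the index $j$ from $p,x,y,\psi$, and put $\sigma=(w_k+1/p)/v_{j-1}$. For $w=w_{j-1},\ w_k,\ w_j,\ 1/q_j$, the ratio $(w+1/p)/v_{j-1}$ equals $\sigma+1,\ \sigma,\ \sigma+x,\ \sigma+y$, respectively. Since
$$\frac1{p+1/w}=\frac1p-\frac{1}{p^2(w+1/p)},$$
relation (22) reads
$$\frac1{\sigma+1}+\frac1\sigma=\frac1{\sigma+x}+\frac1{\sigma+y}.$$
Clearing denominators gives $(1-x-y)\sigma^2=xy(2\sigma+1)$. Hence $x+y<1$, so we have a ladder. Adding $xy\sigma^2$ to both sides gives $(1-x)(1-y)\sigma^2=xy(\sigma+1)^2$. The last term therefore vanishes in the identity
$$(\sigma+x)(\sigma+y)=\sigma(\sigma+1)\psi^2+\Big((\sigma+1)\sqrt{xy}-\sigma\sqrt{(1-x)(1-y)}\Big)^2.$$
Using $w+1/p=(w/p)(p+1/w)$, we obtain
$$\psi^2=\frac{(\sigma+x)(\sigma+y)}{\sigma(\sigma+1)}=\frac{w_j\,e^{-\xi_j}}{q_jw_kw_{j-1}}.$$
Thus $c_j=\frac12\log q_j+\frac12\xi_j$ for $j<k$, while $c_k=\frac12\log q_k$. Each of the two perturbations added at most $\epsilon/2$ to the cost, so (23) proves the cost bound.

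**Part 4 (proof of (16)).** Let $u>0$, so that no shift was made. Relation (22) for $j=1$, together with $p_1\le z_1$ and $q_0>q_1$, gives
$$\frac{u_1}{z_1^2}\ \ge\ \frac1{p_1+u}-\frac1{p_1+u_1}=\frac{q_0-q_1}{(p_1+q_1)(p_1+q_0)}\ \ge\ \Big(1-\frac{q_1}{q_0}\Big)\frac{q_1}{(z_1+q_1)^2}.$$
Since $q_1/q_0\le D_0/D_1$, this rearranges to $(D_1-D_0)w_1\le(D_1+1/z_1)^2$. Applying (21) completes the proof. ∎

*Proof of Lemma 5.* Keep $w_k$, $w_{k-1}$ and the $t_j$ fixed. For $j=k-1,\dots,1$ in turn, replace $v_{j-1}$ by $L\max(v_j,t_j)$ if the latter is smaller.

Consider one replacement. It multiplies $v_{j-1}$ by some $s<1$ and $w_{j-1}$ by some $s'\in[s,1]$. Afterwards $\max(x_j,y_j)=1/L\le1/2$, and $x_{j-1}$ has decreased if $j\geq2$. So we still have a ladder. Only $c_j$ and $c_{j-1}$ change.

- In terms of the old values, the new $\psi_j$ is at least $\sqrt{(1-1/L)/s}\,(\sqrt{x_j}+\sqrt{y_j})\ge\sqrt{(1-1/L)/s}\;\psi_j$. Hence $c_j$ increases by at most $-\frac12\log(s'/s)-\frac12\log(1-1/L)$.
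- If $j\ge2$, the new $\psi_{j-1}$ is at least $\sqrt s$ times the old one. Hence $c_{j-1}$ increases by at most $\frac12\log(s'/s)$.

Since $\alpha_{j-1}\le\alpha_j$ and $s'\ge s$, the cost increases by at most $-\frac12\alpha_j\log(1-1/L)\le\alpha_j/L$. The total increase is at most $A/L$.

At the end, $v_{j-1}\le L\max(v_j,t_j)$ for every $j<k$. By (8), $\psi_j^2\ge1/L$, which gives the bound on $\Gamma$. Finally, $v_{k-1}$ and all the $t_j$ are at most $d-w_k$. Hence $v_0\le L^{k-1}(d-w_k)$, and so $w_0\le L^{k-1}d$. ∎

## References

[1] A. El Gamal and T. M. Cover, "Achievable rates for multiple descriptions," *IEEE Trans. Inf. Theory*, vol. 28, 1982.

[2] Z. Zhang and T. Berger, "New results in binary multiple descriptions," *IEEE Trans. Inf. Theory*, vol. 33, 1987.

[3] L. Ozarow, "On a source-coding problem with two channels and three receivers," *Bell Syst. Tech. J.*, vol. 59, 1980.

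[4] R. Zamir, "Gaussian codes and Shannon bounds for multiple descriptions," *IEEE Trans. Inf. Theory*, vol. 45, 1999.

[5] H. Wang and P. Viswanath, "Vector Gaussian multiple description with individual and central receivers," *IEEE Trans. Inf. Theory*, vol. 53, 2007.

[6] J. Chen, "Rate region of Gaussian multiple description coding with individual and central distortion constraints," *IEEE Trans. Inf. Theory*, vol. 55, 2009.

[7] Y. Xu, J. Chen, and Q. Wang, "The sum rate of vector Gaussian multiple description coding with tree-structured covariance distortion constraints," *IEEE Trans. Inf. Theory*, vol. 63, 2017.

[8] S. S. Pradhan, R. Puri, and K. Ramchandran, "$n$-channel symmetric multiple descriptions, Part I: $(n,k)$ source-channel erasure codes," *IEEE Trans. Inf. Theory*, vol. 50, 2004.

[9] R. Puri, S. S. Pradhan, and K. Ramchandran, "$n$-channel symmetric multiple descriptions, Part II: An achievable rate-distortion region," *IEEE Trans. Inf. Theory*, vol. 51, 2005.

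[10] H. Wang and P. Viswanath, "Vector Gaussian multiple description with two levels of receivers," *IEEE Trans. Inf. Theory*, vol. 55, 2009.

[11] L. Song, S. Shao, and J. Chen, "A lower bound on the sum rate of multiple description coding with symmetric distortion constraints," *IEEE Trans. Inf. Theory*, vol. 60, 2014.

[12] C. Tian, S. Mohajer, and S. N. Diggavi, "Approximating the Gaussian multiple description rate region under symmetric distortion constraints," *IEEE Trans. Inf. Theory*, vol. 55, 2009.

[13] S. Mohajer, C. Tian, and S. N. Diggavi, "Asymmetric multilevel diversity coding and asymmetric Gaussian multiple descriptions," *IEEE Trans. Inf. Theory*, vol. 56, 2010.

[14] M. H. M. Costa, "A new entropy power inequality," *IEEE Trans. Inf. Theory*, vol. 31, 1985.

[15] J. Chen, C. Tian, T. Berger, and S. S. Hemami, "Multiple description quantization via Gram–Schmidt orthogonalization," *IEEE Trans. Inf. Theory*, vol. 52, 2006.

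[16] F. Shirani and S. S. Pradhan, "An achievable rate-distortion region for multiple descriptions source coding based on coset codes," arXiv:1602.01911.

[17] T. Linder and R. Zamir, "On the asymptotic tightness of the Shannon lower bound," *IEEE Trans. Inf. Theory*, vol. 40, 1994.

[18] R. W. Yeung and Z. Zhang, "On symmetrical multilevel diversity coding," *IEEE Trans. Inf. Theory*, vol. 45, 1999.
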